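\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\Res}{Res}

\title[Self-similar potentials at infinity]{Self-similar Schr\"odinger potentials at infinity: connection formulas and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the connection problem between the origin and infinity for Shabat's equation $f'(x)+q^2f'(qx)+f(x)^2-q^2f(qx)^2=1-q^2$, $0<q<1$, and for Spiridonov's $q$-periodic dressing chains of any period, which are $q$-deformations of Painlev\'e equations. For arbitrary complex initial values, the associated potential has a complete asymptotic expansion $\sum h_m(x)x^{-m-2}$ with $h_m(qx)=h_m(x)$, in each of finitely many sectors. Either the solution is rational, or the boundary of each sector is a natural boundary for $h_0$. The mean value and the Floquet multipliers of $h_0$ are computed from the initial values. For Shabat's equation the formulas are in closed form, through Jacobi's theta function.

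\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 34K25, 34M40, 37K35, 33D15
\end{abstract}

\maketitle

\section*{Introduction}

Let $0<q<1$. The nonlinear functional-differential equation
\begin{equation}\label{eq:shabat}
f'(x)+q^2f'(qx)+f(x)^2-q^2f(qx)^2=1-q^2
\end{equation}
appeared in 1992 in the works of Shabat \cite{Sh} and Spiridonov \cite{Sp1}. It says that a Darboux transformation turns the potential $u=f^2-f'-1$ into its dilate $q^2u(qx)$. The odd solution gives a reflectionless potential with eigenvalues $-q^{2n}$, $n\ge0$, and a realization of the $q$-oscillator algebra. Equation \eqref{eq:shabat} is the case $N=1$ of the $q$-periodic dressing chain \cite{Sp2}:
\begin{equation}\label{eq:chain}
f_j'+f_{j+1}'+f_j^2-f_{j+1}^2=\mu_j,\qquad f_{j+N}(x)=qf_j(qx),\qquad \mu_{j+N}=q^2\mu_j,
\end{equation}
where $j\in\ZZ$. For $q=1$ and $N=3,4$, this system is equivalent to the fourth and fifth Painlev\'e equations \cite{VS,Ad}.

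We are concerned with the connection problem for \eqref{eq:chain}: given the values $f_j(0)$, describe the solution as $x\to\infty$. The earlier results known to us deal with real solutions of \eqref{eq:shabat} on the real axis. Novokshenov \cite{No} and Degasperis and Shabat \cite{DS} treated them as infinite-soliton potentials, and Liu \cite{Li} studied their regularity. For these potentials, the leading form $h(x)/x^2$ with $h(qx)=h(x)$ already appears in the literature; see \cite{No,DS} and the surveys \cite{Sp3,Sp4}. To our knowledge, the problem has remained open for general initial values and general $N$. Even for $N=1$, we know of no complete expansion and no description of the analytic nature of $h$.

We settle these questions for every $N$ and all complex initial values. Define $k_j$, for the moment up to sign, by $k_j^2=\sum_{l\ge j}\mu_l$ and $k_{j+N}=qk_j$. Our only hypothesis, in force throughout, is
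\begin{equation}\label{eq:H}
|k_{j+1}|<|k_j|\qquad(j\in\ZZ).
\end{equation}
It holds whenever all $\mu_j$ are positive, and in particular for \eqref{eq:shabat}. The results describe the solution in open sectors; we do not treat the finitely many rays which separate them.

The linear counterpart of this problem is classical. For the pantograph equation $y'(x)=ay(qx)+by(x)$, expansions with $q$-periodic coefficients are due to Kato and McLeod \cite{KM}. Zhang \cite{Zh} expressed these coefficients by series of values of $\Gamma$ on vertical lines, which have a natural boundary. One such series is the kernel \eqref{eq:Omega} below.

\subsection*{Organization of the paper}
The results are stated in Section \ref{sec:statements}. Their proofs rest on three facts.
\begin{enumerate}
\item Letting $x\to\infty$ along a geometric progression amounts to adding infinitely many solitons to the given potential.
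\item The Jost solutions of the resulting potentials solve linear Fredholm equations which converge in norm. We set these up in Section \ref{sec:linear}, adapting the construction of Segal and Wilson \cite{SW} to an unbounded set of poles. The limit equation is never degenerate (Lemma \ref{lem:key}), and this gives the expansion and the connection formulas in Section \ref{sec:limit}.
\item Near the boundary of a sector, the added solitons form a lacunary series with variable coefficients. This produces the natural boundary; see Section \ref{sec:boundary}.
\end{enumerate}
Section \ref{sec:shabat} contains the explicit computations for \eqref{eq:shabat}.

\subsection*{Notations}
\begin{itemize}
\item A prime, or $\partial$, denotes differentiation in $x$. A function $h$ is $q$-periodic if $h(qx)=h(x)$.
\item We write $(\alpha;q)_n=\prod_{l=0}^{n-1}(1-\alpha q^l)$ for $0\le n\le\infty$, and $(\alpha,\beta;q)_n=(\alpha;q)_n(\beta;q)_n$. Jacobi's theta function is
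$$\theta(z)=\sum_{n\in\ZZ}q^{n(n-1)/2}z^n=(q;q)_\infty\,(-z,-q/z;q)_\infty .$$
\item We put $\vartheta=\max_j|k_{j+1}/k_j|<1$, so that
\begin{equation}\label{eq:gap}
|k_j\pm k_l|\ge(1-\vartheta)\max(|k_j|,|k_l|)\qquad(j\ne l).
\end{equation}
\end{itemize}

\section{Preliminaries and statement of the theorems}\label{sec:statements}

\subsection{Local solutions}
We recall the following known fact; cf.\ \cite{Sp3}.

\begin{lemma}\label{lem:local}
For any prescribed $f_0(0),\dots,f_{N-1}(0)\in\CC$, the system \eqref{eq:chain} has a unique solution in germs of holomorphic functions at $0$.
\end{lemma}

\begin{proof}
On $N$-tuples $F=(f_0,\dots,f_{N-1})$ of bounded holomorphic functions in a disc centred at $0$, put $\sigma F=(f_1,\dots,f_{N-1},qf_0(q\,\cdot))$. Since $\|\sigma\|\le1$ and $\|\sigma^N\|\le q$, the inverse of $1+\sigma$ is bounded independently of the disc. The system reads
$$F=F(0)+(1+\sigma)^{-1}\int_0^x\bigl(\mu-F^2+(\sigma F)^2\bigr),$$
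with componentwise squares. The contraction principle applies on a small disc.
\end{proof}

Fix such a solution. By \eqref{eq:chain}, the formulas
\begin{equation}\label{eq:uj}
u_j=f_j^2-f_j'-k_j^2,\qquad u_{j+1}=f_j^2+f_j'-k_j^2
\end{equation}
are consistent, and $u_{j+N}(x)=q^2u_j(qx)$. We write $u=u_0$. The operator $f_j-\partial$ maps solutions of $y''=(u_{j+1}+\kappa^2)y$ to solutions of $y''=(u_j+\kappa^2)y$. On the columns $(y,y')^T$ it acts by the matrix
$$
D_j(x,\kappa)=\begin{pmatrix}f_j&-1\\k_j^2-f_j^2-\kappa^2&f_j\end{pmatrix},\qquad \det D_j=k_j^2-\kappa^2 .
$$

\subsection{Jost solutions and Stokes sectors}

\begin{lemma}\label{lem:jost}
There are solutions $\varphi_j(x,\kappa)$ of $y''=(u_j+\kappa^2)y$, holomorphic for $x$ near $0$ and $\kappa\in\CC^*$, such that $e^{\kappa x}\varphi_j$ is entire in $1/\kappa$ with value $1$ at $\kappa=\infty$, and
\begin{gather}
\kappa\varphi_j=(f_j-\partial)\varphi_{j+1},\qquad \varphi_{j+N}(x,\kappa)=\varphi_j(qx,\kappa/q),\label{eq:phi}\\
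\varphi_j(x,\kappa)\varphi_j'(x,-\kappa)-\varphi_j'(x,\kappa)\varphi_j(x,-\kappa)=2\kappa\prod_{l\ge j}\Bigl(1-\frac{k_l^2}{\kappa^2}\Bigr).\label{eq:wr}
\end{gather}
\end{lemma}

\begin{proof}
Put $t=1/\kappa$, $\mathbf e=(1,1)^T$ and
$$
B_j=\begin{pmatrix}tf_j&1\\1+t^2(f_j^2-k_j^2)&tf_j\end{pmatrix},\qquad
L_j=\begin{pmatrix}\kappa&-\kappa\\-\kappa-tu_j&\kappa\end{pmatrix}.
$$
As $n\to+\infty$, we have $f_n=O(k_n)$ and $u_n=O(k_n^2)$ on a fixed disc. For bounded $t$, the matrix $B_n$ therefore differs by $O(k_n)$ from a permutation matrix. Hence
\begin{equation}\label{eq:product}
\mathbf y_j=\lim_{n\to+\infty}B_j\cdots B_{n-1}\mathbf e
\end{equation}
exists uniformly for bounded $t$. It equals $\mathbf e$ at $t=0$, and it tends to $\mathbf e$ as $j\to+\infty$.

By \eqref{eq:uj}, $(\partial-L_j)B_j=B_j(\partial-L_{j+1})$. Since $L_n\mathbf e\to0$, we get $\mathbf y_j'=L_j\mathbf y_j$. This means that $e^{-\kappa x}\mathbf y_j=(\varphi_j,-t\varphi_j')^T$ for a solution $\varphi_j$ of the stated equation. The relations $\mathbf y_j=B_j\mathbf y_{j+1}$ and $B_{j+N}(x,t)=B_j(qx,qt)$ give \eqref{eq:phi}. Finally, passing from $j+1$ to $j$ multiplies the left side of \eqref{eq:wr} by $-\kappa^{-2}\det D_j$, and this side tends to $2\kappa$ as $j\to+\infty$.
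\end{proof}

By \eqref{eq:wr}, the functions $\varphi_{j+1}(x,\pm k_j)$ form a basis of solutions of $y''=(u_{j+1}+k_j^2)y$. The function $\exp\int f_j$ is also a solution. So there is a unique $c_j\in\CC\cup\{\infty\}$ such that
\begin{equation}\label{eq:cj}
(f_j-\partial)\bigl(\varphi_{j+1}(x,-k_j)+c_j\varphi_{j+1}(x,k_j)\bigr)=0,
\end{equation}
that is, $\varphi_j(x,-k_j)=c_j\varphi_j(x,k_j)$. The product \eqref{eq:product} at $x=0$ expresses $c_j$ through the initial values. We have $c_{j+N}=c_j$, and changing the sign of $k_j$ changes $c_j$ into $1/c_j$. Put
$$J=\{j\in\ZZ:\ c_j\ne0,\infty\}.$$
A \emph{Stokes sector} is a connected component $V$ of the set of $x\in\CC^*$ such that $\Re(k_jx)\ne0$ for all $j\in J$. There are at most $2N$ of them. Once $V$ is given, we fix the signs of the $k_j$ by requiring
\begin{equation}\label{eq:signs}
\Re(k_jx)>0\ \text{ on }V\quad(j\in J),\qquad c_j=0\quad(j\notin J),
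\end{equation}
and we define the normalized Jost solutions
\begin{equation}\label{eq:psi}
\psi_j(x,\kappa)=\varphi_j(x,\kappa)\prod_{l\ge j}\Bigl(1+\frac{k_l}{\kappa}\Bigr)^{-1}.
\end{equation}

\subsection{Expansion at infinity and natural boundary}

\begin{theorem}\label{th:expansion}
All the $f_j$ extend meromorphically to $\CC$. For each Stokes sector $V$, there are $q$-periodic meromorphic functions $h_0,h_1,\dots$ on $V$, with poles only at those of $h_0$, having the following property. Let $K\subset V$ be a compact set free of poles of $h_0$. Then, for every $M\ge1$,
\begin{equation}\label{eq:expansion}
u(x)=\sum_{m=0}^{M-1}\frac{h_m(x)}{x^{m+2}}+O(x^{-M-2})
\end{equation}
as $x\to\infty$ in $\bigcup_{n\ge0}q^{-n}K$. Moreover, if $U(x)=h_0(x)/x^2$ and $\tau=\frac q{1-q}\sum_{j=0}^{N-1}k_j^{-1}$, then in the same limit
\begin{equation}\label{eq:shift}
u(x)=U(x+\tau)+O(x^{-5}),\qquad f_j(x)=k_j+\frac{U(x)}{2k_j}+O(x^{-3}).
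\end{equation}
\end{theorem}

\begin{theorem}\label{th:boundary}
If $J=\emptyset$, all the $f_j$ are rational. If $J\neq\emptyset$, then for every Stokes sector $V$ the function $h_0$ has no meromorphic continuation across any point of $\partial V$. In particular, $h_0$ is then not constant and $u$ is not rational.
\end{theorem}

\subsection{Connection formulas}
The next theorem computes two invariants of $h_0$ from the initial values. Put
\begin{equation}\label{eq:A}
A(\kappa)=\frac{D_0(0,\kappa)}{k_0+\kappa}\cdots\frac{D_{N-1}(0,\kappa)}{k_{N-1}+\kappa}\begin{pmatrix}1&0\\0&q\end{pmatrix}.
\end{equation}

\begin{theorem}\label{th:connection}
The solutions of $y''=Uy$ are single-valued in $V$. The eigenvalues of the map $y(x)\mapsto y(qx)$ on these solutions, called the Floquet multipliers, are those of $A(0)$. Moreover, along any path in $V$ avoiding the poles,
\begin{equation}\label{eq:mean}
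\exp\Bigl(\frac12\int_{qx}^xh_0(s)\,\frac{ds}s\Bigr)=\prod_{j=0}^{N-1}\psi_j(0,k_j).
\end{equation}
\end{theorem}

For Shabat's equation all these quantities are explicit.

\begin{theorem}\label{th:shabat}
Let $f$ be the solution of \eqref{eq:shabat} with $f(0)=a\in\CC$, and let $\alpha$ satisfy $\alpha+q/\alpha=(1+q)a$.
\begin{enumerate}
\item The function $f$ is rational if and only if $a=\pm(q^{-m}+q^{m+1})/(1+q)$ for an integer $m\ge0$.
\item For any other $a$, the Stokes sectors are the half-planes $\pm\Re x>0$. In the right half-plane, $\tau=q/(1-q)$, the Floquet multipliers are $\alpha$ and $q/\alpha$, and
$$\exp\Bigl(\frac12\int_{qx}^xh_0(s)\,\frac{ds}s\Bigr)=\frac{\theta(\alpha)}{\theta(1)}.$$
\item Let $-1<a<1$ and $\nu=2\pi/\ln(1/q)$. Put
$$\gamma=2\,\frac{\theta(-\alpha)}{\theta(\alpha)}\,\frac{(-q;q)_\infty^2}{(q;q)_\infty^2},$$
\begin{equation}\label{eq:Omega}
\Omega(s)=\gamma\sum_{j\in\ZZ}q^je^{-q^js}=\frac{\gamma\nu}{2\pi s}\sum_{n\in\ZZ}\Gamma(1+\mathrm in\nu)\,s^{-\mathrm in\nu}.
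\end{equation}
For each $x>0$, the Marchenko equation
\begin{equation}\label{eq:marchenko}
\mathcal K(x,y)+\Omega(x+y)+\int_x^\infty\mathcal K(x,s)\,\Omega(s+y)\,ds=0\qquad(y\ge x)
\end{equation}
has a unique solution in $L^2(x,\infty)$. The function $h_0$ has no pole on $(0,\infty)$, and there $h_0(x)=-2x^2\frac d{dx}\mathcal K(x,x)$.
\end{enumerate}
\end{theorem}

The formulas for the left half-plane follow on replacing $f(x)$ by $-f(-x)$, hence $\alpha$ by $-\alpha$.

\section{Reduction to a linear problem}\label{sec:linear}

From now on, $V$ is a fixed Stokes sector and \eqref{eq:signs} holds.

\subsection{Properties of the normalized Jost solutions}
From \eqref{eq:uj}, \eqref{eq:phi} and \eqref{eq:psi} we get
\begin{equation}\label{eq:ladder}
(k_j+\kappa)\psi_j=(f_j-\partial)\psi_{j+1},\qquad (k_j-\kappa)\psi_{j+1}=(f_j+\partial)\psi_j,
\end{equation}
and $\psi_{j+N}(x,\kappa)=\psi_j(qx,\kappa/q)$. In particular, the column $Y(\kappa)=(\psi_0(0,\kappa),\psi_0'(0,\kappa))^T$ satisfies
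\begin{equation}\label{eq:qdiff}
Y(\kappa)=A(\kappa)\,Y(\kappa/q).
\end{equation}
Write $\chi_j=e^{\kappa x}\psi_j=1+\xi_j(x)/\kappa+O(\kappa^{-2})$. Then $\chi_j''-2\kappa\chi_j'=u_j\chi_j$. Comparing coefficients in these relations, we find
\begin{equation}\label{eq:xi}
u_j=-2\xi_j',\qquad f_j=k_j+\xi_j-\xi_{j+1},\qquad \xi_{j+N}(x)=q\xi_j(qx).
\end{equation}

Introduce the entire functions $g_i(\kappa)=\prod_{l<i}(1+\kappa/k_l)$, with $g_{-\infty}=1$, and the constants
\begin{equation}\label{eq:gamma}
\gamma_j=2k_jc_j\prod_{l>j}\frac{k_j+k_l}{k_j-k_l}\prod_{l<j}\frac{k_l+k_j}{k_l-k_j},\qquad
\gamma_{j,i}=\gamma_j\,\frac{g_i(-k_j)}{g_i(k_j)}.
\end{equation}
The sequence $\gamma_j/k_j$ is $N$-periodic, and it is non-zero exactly on $J$. The quotient $g_i(-k_j)/g_i(k_j)$ vanishes for $j<i$. It is bounded uniformly in $i$ and $j$, because $|k_j/k_l|\le\vartheta^{j-l}$ for $l<j$.

\begin{lemma}\label{lem:res}
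As a function of $\kappa\in\CC^*$, $\psi_i$ has at most simple poles, located at the points $-k_j$, and
$$\Res_{\kappa=-k_j}\psi_i(x,\kappa)=-\gamma_{j,i}\,\psi_i(x,k_j)\qquad(i,j\in\ZZ).$$
\end{lemma}

\begin{proof}
Both sides vanish if $j<i$. For $j\ge i$, \eqref{eq:cj} and \eqref{eq:phi} give $\varphi_i(x,-k_j)=(-1)^{j-i}c_j\varphi_i(x,k_j)$. By \eqref{eq:psi}, the residue is therefore
$$-2k_jc_j(-1)^{j-i}\prod_{l\ge i,\ l\ne j}\frac{k_j+k_l}{k_j-k_l}\ \psi_i(x,k_j),$$
which is the stated value.
\end{proof}

\subsection{The linear problem}
Fix $r$ with $|k_0|<r<|k_{-1}|$. Let $\cH$ be the Banach algebra of absolutely convergent Laurent series on $|\kappa|=r$. Write $\cH=\cH_+\oplus\cH_-$, where $\cH_-$ consists of the series in strictly negative powers, and let $P_\pm$ be the projections.

The functions $p_0=\psi_0(0,\kappa)$ and $p_1=-\psi_0'(0,\kappa)/\kappa$ belong to $1+\cH_-$. By \eqref{eq:wr},
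\begin{equation}\label{eq:p}
p_0(\kappa)p_1(-\kappa)+p_1(\kappa)p_0(-\kappa)=2 .
\end{equation}
For $w\in\cH$ with even and odd parts $w_e$ and $w_o$, put $Tw=p_0w_e+p_1w_o$. By \eqref{eq:p}, $T$ is invertible: the equation $z=Tw$ is equivalent to
\begin{equation}\label{eq:Tinv}
2w_e=p_1(-\kappa)z(\kappa)+p_1(\kappa)z(-\kappa),\quad 2w_o=p_0(-\kappa)z(\kappa)-p_0(\kappa)z(-\kappa).
\end{equation}
Both $T$ and $T^{-1}$ preserve $\cH_-$. The closed subspace
$$W=T\cH_+=\ker(P_-T^{-1})$$
is stable under multiplication by even elements of $\cH_+$.

Let $\mathcal X=\cH_-\times\ell^1(\ZZ_{<0})$. To $v=(\omega,\rho)\in\mathcal X$ we attach the function
$$\hat v(\kappa)=\omega(\kappa)-\sum_{j<0}\frac{\rho_j}{\kappa+k_j}\qquad(|\kappa|\ge r),$$
which determines $v$. We also put $\lambda(v)=\omega_1-\sum_{j<0}\rho_j$, where $\omega_1$ is the coefficient of $1/\kappa$ in $\omega$. Let $C_m$ be the circle $|\kappa|=rq^{-m}$. By \eqref{eq:gap} and the choice of $r$,
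\begin{equation}\label{eq:bound}
|\hat v(\kappa)|\le C\,\|v\|/|\kappa|\quad\text{if $\kappa\in C_m$ with $m\ge0$, or $\kappa=k_l$ with $l<0$.}
\end{equation}

For $-\infty\le i\le0$, consider the following two conditions on a function $\phi(\kappa)$:
\begin{equation}\label{eq:problem}
\frac{g_0}{g_i}\,\phi\in W,\qquad \Res_{\kappa=-k_j}\phi=-\gamma_{j,i}\,\phi(k_j)\quad(j<0).
\end{equation}
They are linear, and they do not involve $x$.

\begin{lemma}\label{lem:solves}
For finite $i\le0$ and $x$ near $0$, the function $\psi_i(x,\cdot)$ satisfies \eqref{eq:problem}. It has the form $e^{-\kappa x}(1+\hat v)$ with $v\in\mathcal X$, and $\xi_i(x)=\lambda(v)$.
\end{lemma}

\begin{proof}
In view of Lemma \ref{lem:res}, only the first condition in \eqref{eq:problem} needs proof. The solutions $y_0,y_1$ of $y''=(u+\kappa^2)y$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$ are even entire functions of $\kappa$, and
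\begin{equation}\label{eq:y01}
\psi_0=p_0y_0-\kappa p_1y_1=T(y_0-\kappa y_1).
\end{equation}
So $\psi_0$ and all its $x$-derivatives lie in $W$. By \eqref{eq:ladder},
$$\frac{g_0}{g_i}\,\psi_i=\frac{f_i-\partial}{k_i}\cdots\frac{f_{-1}-\partial}{k_{-1}}\,\psi_0\in W.\qedhere$$
\end{proof}

Put $E=e^{-\kappa x}g_0/g_i$, which is an invertible element of $\cH_+$, and $e_j=\gamma_{j,i}e^{-2k_jx}$. For $\phi=e^{-\kappa x}(1+\hat v)$, the conditions \eqref{eq:problem} take the form $\cF_i(x)v=b_i(x)$, where
\begin{equation}\label{eq:F}
\cF_i(x)v=\Bigl(P_-T^{-1}(E\hat v),\ \bigl(\rho_j-e_j\hat v(k_j)\bigr)_{j<0}\Bigr),\quad
b_i(x)=\bigl(-P_-T^{-1}E,\ (e_j)_{j<0}\bigr).
\end{equation}
Both $\cF_i$ and $b_i$ are continuous affine functions of $(E,(e_j))\in\cH_+\times\ell^1$. They are holomorphic in $x\in\CC$ if $i$ is finite. By \eqref{eq:signs}, they are holomorphic in $x\in V$ if $i=-\infty$.

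\subsection{Key lemma}
We use the analytic Fredholm theorem \cite{GS}: if a holomorphic family of Fredholm operators on a connected open subset of $\CC$ is invertible at one point, then it is invertible outside a discrete set, and its inverse is meromorphic.

\begin{lemma}\label{lem:key}
For $-\infty\le i\le0$, the operator $\cF_i(x)$ is invertible for $x$ outside a discrete subset of its domain, and its inverse is meromorphic.
\end{lemma}

\begin{proof}
We first show that $\cF_i(x)$ is Fredholm of index zero. The map $\omega\mapsto P_-(E\omega)$ is invertible on $\cH_-$, with inverse $\omega\mapsto P_-(\omega/E)$. Hence $(\omega,\rho)\mapsto(T^{-1}P_-(E\omega),\rho)$ is invertible. The difference between this operator and $\cF_i(x)$ is compact, for three reasons.
\begin{itemize}
\item The operator $P_-T^{-1}P_+$ is a norm limit of finite rank operators, as one sees by truncating $p_0$ and $p_1$ in \eqref{eq:Tinv}.
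\item The norm of $1/(\kappa+k_j)$ in $\cH$ tends to $0$ as $j\to-\infty$.
\item The sequence $(e_j)$ is summable, while the functionals $v\mapsto\hat v(k_j)$ are uniformly bounded.
\end{itemize}

Suppose that $\cF_i(x)$ is nowhere invertible. Then its kernel is never trivial. Near a point where the dimension of the kernel is minimal, the kernels form a holomorphic vector bundle. So on some disc there is a holomorphic, nowhere vanishing $v(x)$ with $\cF_i(x)v(x)=0$. The function $\phi(x,\kappa)=e^{-\kappa x}\hat v(x)(\kappa)$ satisfies \eqref{eq:problem}, and hence so does $\phi'$. Consider
$$\Delta(\kappa)=\phi(x,\kappa)\phi'(x,-\kappa)-\phi(x,-\kappa)\phi'(x,\kappa).$$

The residue conditions show that $\Delta$ has no pole at the points $\pm k_j$, $j<0$. Put $G=g_0/g_i$, and write $G\phi=Tw$ and $G\phi'=T\tilde w$ with $w,\tilde w\in\cH_+$. By \eqref{eq:p}, on $|\kappa|=r$ we have
$$G(\kappa)G(-\kappa)\Delta(\kappa)=2(w_o\tilde w_e-w_e\tilde w_o)\in\cH_+ .$$
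Thus $\Delta$ extends to an entire function. By \eqref{eq:bound}, $\Delta=O(1/\kappa)$ on the circles $C_m$. Therefore $\Delta=0$.

It follows that $\phi(x_1,\kappa)\phi(x_2,-\kappa)$ is even in $\kappa$, for all $x_1,x_2$ in the disc. Take $d=x_1-x_2>0$ and put
$$H(\kappa)=g_0(\kappa)g_0(-\kappa)\,\phi(x_1,\kappa)\,\phi(x_2,-\kappa).$$
This function is even and holomorphic in $|\kappa|>r$. For large $m$, we have $|e^{d\kappa}H(\kappa)|\le\exp(C\ln^2|\kappa|)$ on $C_m$. By the maximum principle, such a bound holds for all large $\kappa$. Since $H$ is even,
$$|H(\kappa)|\le\exp\bigl(C\ln^2|\kappa|-d\,|\Re\kappa|\bigr).$$
The Phragm\'en--Lindel\"of principle, applied in the upper and lower halves of $|\kappa|>2r$, shows that $H$ is bounded. So $H$ is holomorphic at $\infty$. It decays exponentially along the real axis, hence $H=0$. Then $v(x_1)=0$ or $v(x_2)=0$, a contradiction.
\end{proof}

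\subsection{Meromorphic continuation}
Put $v_i=\cF_i^{-1}b_i$.

\begin{proposition}\label{prop:mero}
All the functions $\xi_i$, $u_i$, $f_i$ extend meromorphically to $\CC$. For every $\kappa$, the solutions of $y''=(u_i+\kappa^2)y$ are single-valued. The poles of $\xi_i$ are simple, and their residues are positive integers.
\end{proposition}

\begin{proof}
By \eqref{eq:xi}, it is enough to consider $i\le0$. Lemmas \ref{lem:solves} and \ref{lem:key} give $\chi_i=1+\hat v_i$ and $\xi_i=\lambda(v_i)$ near $x=0$. These formulas, with \eqref{eq:xi}, provide the continuation.

For $|\kappa|=r$, the functions $\psi_i(x,\pm\kappa)$ form a meromorphic basis of solutions. The monodromy along any loop is entire in $\kappa$, so it is trivial for all $\kappa$. By Fuchs' theorem, each pole $x_0$ of $u_i$ is a regular singular point, with integer exponents $-m$ and $m+1$, $m\ge0$. Since $u_i=-2\xi_i'$, the principal part of $\xi_i$ at $x_0$ is $\frac12m(m+1)/(x-x_0)$.
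\end{proof}

\section{Passage to the limit and proof of Theorems \ref{th:expansion} and \ref{th:connection}}\label{sec:limit}

Let $\cE$ be the discrete subset of $V$ where $\cF_{-\infty}$ is not invertible. Put
$$v_{-\infty}=(\omega,\rho),\qquad \chi=1+\hat v_{-\infty},\qquad \Xi=\lambda(v_{-\infty}),\qquad U=-2\Xi'.$$

\subsection{Proof of Theorem \ref{th:expansion}}
Fix $s\in\ZZ$, and let $i=s-nN$ and $\varepsilon=q^n$, with $n\to+\infty$. Then
$$g_i(\kappa)=g_s(\varepsilon\kappa),\qquad \gamma_{j,i}=\gamma_jR(\varepsilon k_j),\qquad\text{where } R(t)=g_s(-t)/g_s(t).$$
The function $R$ is holomorphic at $0$ and bounded on the set $\{k_l\}_{l\in\ZZ}$, which contains every $\varepsilon k_j$. On this whole set, $R$ therefore differs by $O(|t|^M)$ from its Taylor polynomial of degree $M-1$. Moreover, $\sum_{j<0}|\gamma_jk_j^Me^{-2k_jx}|$ converges locally uniformly in $V$.

Consequently $(E,(e_j))$ has a complete asymptotic expansion in powers of $\varepsilon$, in the norm of $\cH_+\times\ell^1$ and locally uniformly in $V$. Its leading term is the pair corresponding to $i=-\infty$. By the Neumann series, $v_i$ has such an expansion on $V\setminus\cE$. The coefficients are meromorphic in $V$, and the leading one is $v_{-\infty}$. In particular,
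\begin{equation}\label{eq:xiexp}
\xi_{s-nN}(x)=\sum_{m<M}\varepsilon^m\,\Xi_{s,m}(x)+O(\varepsilon^M),\qquad \Xi_{s,0}=\Xi,
\end{equation}
and
\begin{equation}\label{eq:chi}
\chi''-2\kappa\chi'=U\chi .
\end{equation}

Let $x_0\in\cE$ be a point where $\Xi$ is holomorphic. The integral of $\xi_i$ over a small circle around $x_0$ tends to $0$. By Proposition \ref{prop:mero}, $\xi_i$ has no pole inside this circle when $n$ is large. The maximum principle and induction on $m$ now show that each $\Xi_{s,m}$ is holomorphic at $x_0$, and that \eqref{eq:xiexp} holds near $x_0$. So \eqref{eq:xiexp} holds locally uniformly outside the poles of $U$, and it may be differentiated there.

By \eqref{eq:xi} and the uniqueness of asymptotic expansions, $\Xi_{s,m}(x)=q^{m+1}\Xi_{s,m}(qx)$. Hence the functions
$$h_m(x)=-2x^{m+2}\,\Xi_{0,m}'(x)$$
are $q$-periodic. Since $u_s(x/\varepsilon)=-2\varepsilon^2\xi_{s-nN}'(x)$, we obtain \eqref{eq:expansion}.

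For every $s$, the same identity gives $u_s=U+O(x^{-3})$, and \eqref{eq:xi} gives $f_s=k_s+O(x^{-2})$. As $2(f_s^2-k_s^2)=u_s+u_{s+1}$, the second formula in \eqref{eq:shift} follows.

For the first formula, take $s=0$. Since $\tau=\sum_{l<0}1/k_l$, we have $g_0(t)=\exp(\tau t+\tau_2t^2+O(t^3))$ near $0$, for some constant $\tau_2$. Multiplying $E$ by the even unit $e^{\tau_2\varepsilon^2\kappa^2}$ does not change the conditions \eqref{eq:problem}. After this multiplication,
$$E=g_0(\kappa)e^{-\kappa(x+\tau\varepsilon)}+O(\varepsilon^3).$$
Also, $|R(t)-e^{-2\tau t}|\le C|t|^3e^{2|\tau t|}$ on $\{k_l\}$, so that in $\ell^1$
$$(e_j)=\bigl(\gamma_je^{-2k_j(x+\tau\varepsilon)}\bigr)+O(\varepsilon^3).$$
Thus $\xi_{-nN}(x)=\Xi(x+\tau\varepsilon)+O(\varepsilon^3)$ outside $\cE$, and by the maximum principle outside the poles of $U$. Differentiating and rescaling gives the result.\qed

\subsection{Proof of Theorem \ref{th:connection}}
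The solutions of $y''=Uy$ are single-valued, by Proposition \ref{prop:mero} and the convergence $u_i\to U$.

Let $i=-nN$. On the solutions of $y''=u_iy$, consider the operator
$$\mathcal A_iy=\frac{f_i-\partial}{k_i}\cdots\frac{f_{i+N-1}-\partial}{k_{i+N-1}}\,\bigl[y(q\,\cdot)\bigr].$$
A dilation conjugates $\mathcal A_i$ to $\mathcal A_0$, whose matrix on Cauchy data at $0$ is $A(0)$. Now compute $\mathcal A_i$ on Cauchy data at a point $x\in V$ with $x,qx\notin\cE$. As $l\to-\infty$,
$$f_l(x)-k_l=\xi_l(x)-\xi_{l+1}(x)\to0,$$
so $D_l(x,0)/k_l$ tends to the identity. The matrix of $\mathcal A_i$ therefore tends to that of $y\mapsto y(q\,\cdot)$ for the equation $y''=Uy$. This proves the statement on the multipliers.

By \eqref{eq:ladder}, $(f_l+\partial)\psi_l(x,k_l)=0$. With \eqref{eq:xi}, this reads $\chi_l'(x,k_l)=(\xi_{l+1}-\xi_l)\chi_l(x,k_l)$. On the other hand, the derivative of $\int_{qx}^x\xi_i$ is $\xi_i-\xi_{i+N}$. Hence the function
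$$\exp\Bigl(\int_{qx}^x\xi_i(s)\,ds\Bigr)\prod_{l=i}^{i+N-1}\chi_l(x,k_l)$$
is constant. It does not depend on the path, since the residues of $\xi_i$ are integers. Its value at $x=0$ is $\prod_{j=0}^{N-1}\psi_j(0,k_j)$.

Let $n\to+\infty$ with $x$ as above. The vectors $v_l(x)$ are bounded, so $\chi_l(x,k_l)\to1$ by \eqref{eq:bound}. The constant is thus equal to $\exp\int_{qx}^x\Xi(s)\,ds$. Since $s\,\Xi(s)$ is $q$-periodic, an integration by parts gives $\int_{qx}^xsU(s)\,ds=2\int_{qx}^x\Xi(s)\,ds$. This proves \eqref{eq:mean}.\qed

\section{Rational solutions and natural boundary: proof of Theorem \ref{th:boundary}}\label{sec:boundary}

\subsection{The case $J=\emptyset$}
By Lemma \ref{lem:res}, $Y$ is holomorphic in $\CC^*$. The matrix $A$ is bounded near $0$, so \eqref{eq:qdiff} shows that $Y$ has at most a pole at $0$. Thus $p_0$ and $p_1$ are polynomials in $1/\kappa$, of degree at most $d$, say. By \eqref{eq:y01}, the same is true of $\chi_0(x,\cdot)$.

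By \eqref{eq:Tinv}, $P_-T^{-1}\kappa^n=0$ for $n\ge d$. The condition $P_-T^{-1}(e^{-\kappa x}\chi_0)=0$ is therefore a finite linear system for the coefficients of $\kappa^{-1},\dots,\kappa^{-d}$ in $\chi_0$, with entries polynomial in $x$. By Lemma \ref{lem:key}, its solution is unique for generic $x$. Hence $\xi_0$ is rational. Shifting the indices, we see that every $\xi_j$ is rational, and so is every $f_j$.

\subsection{The case $J\neq\emptyset$}
Suppose that $U$ continues meromorphically across some point of $\partial V$. Then it continues holomorphically to a neighbourhood of a point $x_0\in\partial V\setminus\{0\}$. Rotating $x$ and $\kappa$ in opposite directions, we may assume that $x_0$ is purely imaginary and that $V$ lies to its right.

Let $J_1$ be the set of negative $j\in J$ with $k_j>0$, and let $J_2$ be the set of the other negative $j\in J$. The set $J_1$ is infinite, because $x_0\in\partial V$. For $j\in J_2$ we have $\Re(k_jx_0)>0$, and the $k_j$ have only finitely many arguments. We can therefore choose a closed square $Q$, with centre $x_0$ and sides of length $2d$ parallel to the axes, such that:
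\begin{itemize}
\item $U$ is holomorphic near $Q$, and $Q_+=Q\cap\{\Re x>0\}$ lies in $V$;
\item the right side of $Q$ does not meet $\cE$;
\item $\Re(k_jx)\ge3d|k_j|$ for $x\in Q$ and $j\in J_2$.
\end{itemize}
By the linear equation \eqref{eq:chi}, $\chi(x,\kappa)$ extends holomorphically in $x$ to a neighbourhood of $Q$. This holds for $\kappa=k_j$ with $j<0$, and also for $|\kappa|=r$, with continuous dependence on $\kappa$.

\smallskip
\emph{Estimates for $z_j(x)=\chi(x,k_j)$.} On the right side of $Q$, \eqref{eq:bound} gives $z_j=1+O(1/k_j)$ and $z_j'=O(1/k_j)$. Gronwall's inequality along horizontal segments then gives
\begin{equation}\label{eq:J2}
z_j=O(e^{4d|k_j|})\quad\text{on }Q .
\end{equation}
For $j\in J_1$ there is a better bound. Let $x_1$ be the point of the right side with $\Im x_1=\Im x$. By \eqref{eq:chi},
$$z_j'(x)=e^{2k_j(x-x_1)}z_j'(x_1)-\int_x^{x_1}e^{2k_j(x-s)}U(s)z_j(s)\,ds .$$
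So $\sup_Q|z_j'|\le C(1+\sup_Q|z_j|)/k_j$. We also have $\sup_Q|z_j-1|\le C/k_j+2d\sup_Q|z_j'|$. Together these give
\begin{equation}\label{eq:J1}
z_j=1+O(1/k_j),\qquad z_j'=O(1/k_j)\qquad\text{on }Q\quad(j\in J_1).
\end{equation}

\smallskip
\emph{A lacunary series.} By \eqref{eq:F}, $\rho_j=\gamma_je^{-2k_jx}z_j$. The mean of $\omega$ over the circle $|\kappa|=r$ is zero. Hence, on $Q_+$,
$$\frac1{2\pi\mathrm i}\oint_{|\kappa|=r}\chi(x,\kappa)\,\frac{d\kappa}\kappa=1-\sum_{j\in J_1\cup J_2}\frac{\gamma_j}{k_j}\,e^{-2k_jx}z_j(x).$$
The left side is holomorphic near $Q$. The sum over $J_2$ converges uniformly on $Q$, by \eqref{eq:J2}. Therefore the function
$$S(x)=\sum_{l\in J_1}\frac{\gamma_l}{k_l}\,e^{-2k_lx}z_l(x)\qquad(x\in Q_+)$$
extends holomorphically to the interior of $Q$.

We now isolate one frequency, as in the classical treatment of Weierstrass' function. Let $\eta$ be a smooth function with compact support in $|y-\Im x_0|<d$ and with $\int\eta=1$. For $j\in J_1$, $j\to-\infty$, put
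$$I_j=\int S(k_j^{-1}+\mathrm iy)\,e^{2\mathrm ik_jy}\,\eta(y)\,dy .$$
Since $S$ is holomorphic inside $Q$, an integration by parts shows that $I_j\to0$.

On the other hand, we may integrate the series term by term. By \eqref{eq:J1}, the term $l=j$ contributes $e^{-2}\gamma_j/k_j+o(1)$. After one integration by parts, a term $l\ne j$ contributes $O(1/|k_l-k_j|)$. By \eqref{eq:gap}, the sum of these contributions is $O(|j|/k_j)$, which tends to $0$. Thus $\gamma_j/k_j\to0$ along $J_1$. This is impossible, because the sequence $\gamma_j/k_j$ is periodic and does not vanish on $J$.

Finally, if $u$ were rational, then $h_0(x)=\lim_n(q^{-n}x)^2u(q^{-n}x)$ would be constant.\qed

\section{Shabat's equation and Jacobi's theta function: proof of Theorem \ref{th:shabat}}\label{sec:shabat}

Here $N=1$ and $f_j(0)=q^ja$. We take $k_j=q^j$ and put $\beta=q/\alpha$.

\subsection{Computation of $c_0$}
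Relations \eqref{eq:phi} and \eqref{eq:uj} give $\kappa(f_1+\partial)\varphi_1=(k_1^2-\kappa^2)\varphi_2$. Eliminating $\varphi_1'$ from $\kappa\varphi_0=(f_0-\partial)\varphi_1$, we get
$$\varphi_0=t(f_0+f_1)\varphi_1+(1-q^2t^2)\varphi_2,\qquad t=1/\kappa .$$
So the entire function $P(t)=\varphi_0(0,1/t)$ is the unique power series such that
\begin{equation}\label{eq:P}
P(t)=(\alpha+\beta)\,t\,P(qt)+(1-q^2t^2)\,P(q^2t),\qquad P(0)=1 .
\end{equation}
Substituting $P(t)=(-t;q)_\infty\Phi(t)$, we obtain
$$(1+t)\Phi(t)=(\alpha+\beta)\,t\,\Phi(qt)+(1-qt)\Phi(q^2t).$$
The Taylor coefficients of $\Phi$ thus satisfy $(1-q^{2n})\Phi_n=-(1-\alpha q^{n-1})(1-\beta q^{n-1})\Phi_{n-1}$. Hence
$$P(t)=(-t;q)_\infty\sum_{n\ge0}\frac{(\alpha,\beta;q)_n}{(q,-q;q)_n}\,(-t)^n\qquad(|t|<1).$$
Let $t\to-1$ and apply Abel's theorem. Then use the invariance of \eqref{eq:P} under $(\alpha,\beta,t)\mapsto(-\alpha,-\beta,-t)$. This gives
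$$P(-1)=\frac{(\alpha,\beta;q)_\infty}{(-q;q)_\infty},\qquad P(1)=\frac{(-\alpha,-\beta;q)_\infty}{(-q;q)_\infty}.$$
These two numbers never vanish together. By \eqref{eq:cj},
\begin{equation}\label{eq:c0}
c_0=\frac{P(-1)}{P(1)}=\frac{\theta(-\alpha)}{\theta(\alpha)}=\prod_{n\ge0}\frac{1-(1+q)aq^n+q^{2n+1}}{1+(1+q)aq^n+q^{2n+1}} .
\end{equation}

Thus $J=\emptyset$ if and only if $\alpha\in\pm q^\ZZ$. With Theorem \ref{th:boundary}, this proves assertion (1).

Otherwise $J=\ZZ$, and the choice $k_j=q^j$ agrees with \eqref{eq:signs} for the right half-plane. The matrix $A(0)$ has trace $(1+q)a$ and determinant $q$, so its eigenvalues are $\alpha$ and $\beta$. Moreover,
$$\psi_0(0,1)=\frac{P(1)}{(-1;q)_\infty}=\frac{\theta(\alpha)}{\theta(1)}.$$
Assertion (2) now follows from Theorem \ref{th:connection}.

\subsection{The Marchenko equation}
Let $-1<a<1$. All the factors in \eqref{eq:c0} are positive, so \eqref{eq:gamma} gives $\gamma_j=\gamma q^j$ with $\gamma>0$. The two series in \eqref{eq:Omega} agree by Poisson's summation formula, applied to $y\mapsto q^ys\,e^{-q^ys}$.

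The roots $\alpha,\beta$ of $z^2-(1+q)az+q$ lie in the open unit disc. In a suitable norm we therefore have $\|A(\kappa)\|\le1$ for small $\kappa$. By \eqref{eq:qdiff}, $Y$ is bounded on the set $Z$ formed by the circles $C_{-m}$ and the points $q^m$, $m\ge0$.

Fix $x>0$ outside $\cE$, and put $\Psi=e^{-\kappa x}\chi$. The condition $g_0\Psi\in W$ means that
$$g_0(\kappa)\Psi(\kappa)=w_0(\kappa)\,\psi_0(0,\kappa)+w_1(\kappa)\,\psi_0'(0,\kappa),$$
with $w_0,w_1$ even elements of $\cH_+$. This continues $\Psi$ meromorphically to $\CC^*$, and the continuation is bounded on $Z$. By Lemma \ref{lem:res} with $i=0$ and by \eqref{eq:gamma}, the relation $\Res_{\kappa=-q^j}\Psi=-\gamma_j\Psi(q^j)$ holds for $j\ge0$ as well as for $j<0$.

Put $\rho_j=\gamma_je^{-2q^jx}\chi(x,q^j)$ for all $j\in\ZZ$, so that $\rho_j=O(q^j)$ as $j\to+\infty$. The function $\chi+\sum_{j\in\ZZ}\rho_j/(\kappa+q^j)$ is holomorphic in $\CC^*$. As $m\to+\infty$, it is $O(m)$ on $C_{-m}$ and tends to $1$ on $C_m$. So it is identically $1$, that is,
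\begin{equation}\label{eq:partial}
\chi(x,\kappa)=1-\sum_{j\in\ZZ}\frac{\rho_j}{\kappa+q^j},\qquad \Xi(x)=-\sum_{j\in\ZZ}\rho_j .
\end{equation}

Define $\mathcal K(x,y)=-\sum_{j\in\ZZ}\rho_je^{q^j(x-y)}$. This series converges absolutely in $L^2(x,\infty)$, and $\mathcal K(x,x)=\Xi(x)$. By \eqref{eq:partial},
$$\int_x^\infty\mathcal K(x,s)\,e^{-q^js}\,ds=e^{-q^jx}\bigl(\chi(x,q^j)-1\bigr).$$
Multiplying by $\gamma_je^{-q^jy}$ and summing over $j$, we obtain \eqref{eq:marchenko}.

Since $0<\Omega(s)\le C/s$, Hilbert's inequality shows that the operator with kernel $\Omega(s+y)$ is bounded on $L^2(0,\infty)$. It is non-negative, being a sum of non-negative operators of rank one. Hence \eqref{eq:marchenko} has a unique solution for every $x>0$, and $\mathcal K(x,x)$ is continuous in $x$. As $\mathcal K(x,x)=\Xi(x)$ outside $\cE$, the meromorphic function $\Xi$ has no pole on $(0,\infty)$, and the equality holds for all $x>0$. Since $h_0=-2x^2\Xi'$, assertion (3) follows.\qed

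\end{document}
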